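\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\pdeg}{\mathrm{pdeg}}
\newcommand{\cdeg}{\mathrm{cdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that translation is tractable\\ in convex geometries of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Defrain, Ohana and Vilmin proved two theorems on acyclic convex geometries of bounded premise- or conclusion-degree: the irreducible closed sets can be listed from an implicational base in incremental-polynomial time, and the critical base can be computed from the irreducible closed sets in polynomial time.
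We derive both theorems, for both degrees, from one elementary lemma.
For degree $k$, it is enough to inspect the sets that differ in at most one element from an intersection of at most $k+1$ known irreducible closed sets, together with the empty set.
The proof does not use acyclicity, so the two theorems extend to all convex geometries.

\vskip5pt\noindent{\bf Keywords:} closure systems, convex geometries, implicational bases, irreducible closed sets, critical generators, incremental-polynomial time.
\end{abstract}

\section{Introduction}

A closure system is an intersection-closed family of subsets of a finite set $X$ that has $X$ as a member.
Such families arise as the models of definite Horn formulas, as the closed attribute sets of databases, and as representations of lattices; see the survey~\cite{Wil17}.
They are usually too large to be written down, and are described in one of two ways.
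An \emph{implicational base} gives rules $A\to B$ that the members must obey, while the \emph{irreducible closed sets} generate the members by intersection.

Each description can be exponentially longer than the other~\cite{Kha95}, so the cost of translating between them is measured against the output as well as the input.
An enumeration algorithm runs in \emph{incremental-polynomial time} if, for every $i$, it has produced $i$ solutions or has halted after a time polynomial in $i$ and in the input size~\cite{JYP88}.

Khardon~\cite{Kha95} showed that both directions of the translation reduce to testing whether a list of closed sets generates the whole system, and that they are at least as hard as hypergraph dualization.
Babin~\cite{Bab26} recently proved this test to be \textsf{coNP}-complete, already for acyclic convex geometries.
On the positive side, there are efficient algorithms for $k$-meet-semidistributive lattices~\cite{BMN17}, for ranked convex geometries with premises of bounded size~\cite{DNV21}, and for the dualization of hypergraphs of bounded degree~\cite{DMP99}.

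This paper concerns the two main theorems of Defrain, Ohana and Vilmin~\cite{DOV25}.
They deal with acyclic convex geometries in which every element occurs in few premises, or every element occurs in few conclusions.
We give a short proof of both, and drop acyclicity along the way.
The acyclic case of our first statement is \cite[Theorem~1.1]{DOV25}; definitions are given in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:ics}
Fix $k$.
Given an implicational base of a convex geometry whose premise-degree or conclusion-degree is at most $k$, the irreducible closed sets can be listed in incremental-polynomial time.
\end{theorem}

The proof in~\cite{DOV25} follows a topological order of $X$ and solves an auxiliary enumeration problem at each element, using the solutions of its ancestors.
This problem is handled by minimal transversals for the conclusion-degree, and by the traversal of a solution graph for the premise-degree.
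Our algorithm is a single loop, the same for both degrees.
It intersects at most $k+1$ of the sets found so far and adds or deletes one element.
If one of these \emph{candidates} is closed but is not generated by the current list, it is extended greedily to a new irreducible closed set.
If none is, the list is complete.

The same candidates solve the opposite problem.
Here the goal is the \emph{critical base}, which in an acyclic convex geometry is a smallest implicational base with singleton conclusions~\cite{HK95}.
The acyclic case of our second statement is \cite[Theorem~1.2]{DOV25}.

\begin{theorem}\label{thm:crit}
Fix $k$.
If a convex geometry admits an implicational base whose premise-degree or conclusion-degree is at most $k$, then its critical base can be computed in polynomial time from its ground set and its irreducible closed sets.
\end{theorem}

In~\cite{DOV25}, this is done by recovering a topological order from the irreducible closed sets, and then running the auxiliary enumeration algorithms on growing parts of the critical base.
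We show instead that every premise of the critical base is given by an explicit formula in some candidate, so that one pass over the candidates suffices.

The idea of blocking premises by intersecting a few irreducible closed sets comes from~\cite{DOV25}, where it appears under the name of irreducible selections.
In particular, case~(b) of our Lemma~\ref{lem:main} generalizes their Lemma~5.1, and sets shaped like those of case~(a) occur in their neighboring function.
Greedy completion and enumeration by repeated completeness tests are standard.
Our contribution is to carry out the blocking step for an arbitrary set, closed or not, and to apply it where the rest of the machinery becomes unnecessary: to a minimal or maximal closed set not yet generated, and to the closure of a critical generator with one element removed.

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:cand} contains the main lemma.
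Theorems~\ref{thm:ics} and~\ref{thm:crit} are deduced from it in Sections~\ref{sec:ics} and~\ref{sec:crit}, independently of each other and without using any outside result.
Section~\ref{sec:discussion} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite set.
We abbreviate $S\cup\{y\}$ and $S\setminus\{y\}$ as $S+y$ and $S-y$.
The intersection of an empty family of subsets of $X$ is $X$.
For a family $\F$ of subsets of $X$ and a set $S\subseteq X$, let
\[
  \phi_\F(S):=\bigcap\{M\in\F : S\subseteq M\}.
\]
We say that $\F$ \emph{generates} $S$ if $\phi_\F(S)=S$, that is, if $S$ is an intersection of members of~$\F$.

\paragraph{Closure systems.}
A \emph{closure system} $(X,\C)$ consists of a family $\C$ of subsets of $X$, called \emph{closed}, that contains $X$ and is stable under intersection.
Its closure operator is $\phi:=\phi_\C$.
A closed set is \emph{irreducible} if the other closed sets do not generate it, and $\irr(\C)$ is the family of these sets.
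The next two propositions are classical.

\begin{proposition}\label{prop:irr}
A set that is maximal among the closed sets avoiding an element $x$ is irreducible.
Moreover, $\phi=\phi_{\irr(\C)}$.
\end{proposition}

\begin{proof}
The closed proper supersets of such a set all contain $x$, and so does their intersection.
For the second claim, if $x\notin\phi(S)$, then a maximal closed superset of $\phi(S)$ avoiding $x$ shows that $x\notin\phi_{\irr(\C)}(S)$.
The other inclusion is clear.
\end{proof}

\paragraph{Convex geometries.}
A closure system is a \emph{convex geometry}~\cite{EJ85} if $\emptyset$ is closed and every closed set $C\neq X$ has a closed extension $C+y$ with $y\notin C$.

\begin{proposition}\label{prop:chain}
In a convex geometry, any two closed sets $C\subseteq C'$ are joined by a chain of closed sets that grows by one element at each step.
\end{proposition}

\begin{proof}
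The definition gives such a chain from $C$ to $X$.
Intersect its members with $C'$ and discard repetitions.
\end{proof}

The set of \emph{extreme points} of a closed set $C$ is $\ex(C):=\{a\in C : C-a\in\C\}$.
A set $A\subseteq X-x$ is a \emph{critical generator} of $x$ if $x\in\phi(A)$ and, for every $a\in A$, we have $x\notin\phi(A-a)$ and $\phi(A)\setminus\{a,x\}\in\C$.

\paragraph{Implicational bases.}
An \emph{implication} $A\to B$ has a \emph{premise} $A\subseteq X$ and a \emph{conclusion} $B\subseteq X$.
A set $S$ \emph{violates} it if $A\subseteq S$ and $B\not\subseteq S$.
A set $\Sigma$ of implications is an \emph{implicational base} of $(X,\C)$ if $\C$ consists of the sets violating no member of $\Sigma$.
In that case $\phi(S)$ is computed in polynomial time by adding to $S$ the conclusions of violated implications until none is left.
The \emph{critical base} of a convex geometry is
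\[
  \Sigma_\crit:=\{A\to x : x\in X \text{ and $A$ is a critical generator of $x$}\}.
\]

For $y\in X$, let $\pdeg(y)$ be the number of distinct premises of $\Sigma$ containing $y$, and $\cdeg(y)$ the number of implications of $\Sigma$ whose conclusion contains $y$.
Their maxima over $X$ are the \emph{premise-degree} $\pdeg(\Sigma)$ and the \emph{conclusion-degree} $\cdeg(\Sigma)$.
We call $\Sigma$ \emph{$k$-bounded} if $\pdeg(\Sigma)\le k$ or $\cdeg(\Sigma)\le k$.

Finally, $\Sigma$ is \emph{acyclic} if the arcs $(a,b)$ with $A\to B\in\Sigma$, $a\in A$ and $b\in B$ form no directed cycle.
An acyclic base with nonempty premises defines a convex geometry, also called \emph{acyclic}: a closed set $C\ne X$ stays closed when we add a sink of the digraph induced on $X\setminus C$.

\section{Candidate sets}\label{sec:cand}

Let $\F$ be a family of subsets of $X$.
The \emph{$k$-candidates} of $\F$ are the empty set and the sets
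\[
  I+y \quad\text{and}\quad I-y,
\]
where $y\in X$ and $I$ is an intersection of at most $k+1$ members of $\F$.
There are at most $2|X|(|\F|+1)^{k+1}+1$ of them.
The following lemma holds in every closure system.
It allows us to replace a set that is one element away from being generated by a candidate, without creating any violation.

\begin{lemma}\label{lem:main}
Let $\Sigma$ be an implicational base of $(X,\C)$, and let $\F\subseteq\C$, $S\subseteq X$ and $x\in X\setminus S$.
Suppose that some $y\in X$ satisfies one of the following:
\begin{enumerate}
  \item[\textup{(a)}] $y\in S$, $\pdeg(y)\le k$, and $\F$ generates $S':=S-y$;
  \item[\textup{(b)}] $y\notin S$, $\cdeg(y)\le k$, and $\F$ generates $S':=S+y$.
\end{enumerate}
Then $\F$ has a $k$-candidate $Z$ such that $S\subseteq Z$, $x\notin Z$, and every implication of $\Sigma$ violated by $Z$ is violated by $S$.
\end{lemma}

\begin{proof}
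Let $\Sigma_y$ consist of the implications of $\Sigma$ that have $y$ in their premise in case~(a), and in their conclusion in case~(b).
They have at most $k$ distinct premises.
Form a set $T$ by taking $x$ and one element of $A\setminus S$ for each such premise $A\not\subseteq S$.
Then $|T|\le k+1$ and $T\cap S=\emptyset$.

Every $t\in T-y$ lies outside $S'$, so some $M_t\in\F$ includes $S'$ and avoids $t$.
Put
\[
  I:=\bigcap_{t\in T-y}M_t,
  \qquad
  Z:=\begin{cases} I+y & \text{in case (a)},\\ I-y & \text{in case (b)}.\end{cases}
\]
Then $Z$ is a $k$-candidate and $S\subseteq Z$.
Also $Z\cap T=\emptyset$, since $y$ can belong to $T$ only in case~(b).
In particular $x\notin Z$.

Suppose that $Z$ violates $A\to B\in\Sigma$.
The closed set $I$ does not violate it.
Adding $y$ can create a violation only if $y\in A$, and deleting $y$ only if $y\in B$, so $A\to B$ belongs to $\Sigma_y$.
As $A\subseteq Z$ is disjoint from $T$, the choice of $T$ forces $A\subseteq S$.
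As $B\not\subseteq Z$, we have $B\not\subseteq S$.
Hence $S$ violates $A\to B$.
\end{proof}

\section{Generating the irreducible closed sets}\label{sec:ics}

We first show that the completeness of a list of closed sets can be tested on its candidates.

\begin{lemma}\label{lem:test}
Let $(X,\C)$ be a convex geometry with a $k$-bounded implicational base $\Sigma$, and let $\F\subseteq\C$.
If $\F$ generates all its closed $k$-candidates, then it generates all closed sets.
\end{lemma}

\begin{proof}
Suppose that some closed set $S$ is not generated by $\F$.
Note that $S\neq X$, and that $S\neq\emptyset$ because $\emptyset$ is a candidate.

If $\pdeg(\Sigma)\le k$, choose $S$ minimal.
By Proposition~\ref{prop:chain} applied to $\emptyset\subseteq S$, the set $S-y$ is closed for some $y\in S$, and it is generated by minimality.
Otherwise $\cdeg(\Sigma)\le k$, and we choose $S$ maximal.
Then $S+y$ is closed for some $y\notin S$, and it is generated by maximality.

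In both cases, pick $x\in\phi_\F(S)\setminus S$ and let $Z$ be the candidate given by Lemma~\ref{lem:main}.
Since $S$ violates no implication, $Z$ is closed.
But $x\in\phi_\F(S)\subseteq\phi_\F(Z)$ and $x\notin Z$, so $\F$ does not generate $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ics}]
Start with $\F=\emptyset$ and repeat the following round.
\begin{enumerate}
  \item Look for a closed $k$-candidate $Z$ of $\F$ and an element $x\in\phi_\F(Z)\setminus Z$. Halt if there is no such pair.
  \item Set $M:=Z$. For each $z\in X$ in turn, replace $M$ by $\phi(M+z)$ if this set avoids $x$.
  \item Output $M$ and add it to $\F$.
\end{enumerate}
After Step~2, $M$ is maximal among the closed sets avoiding $x$, so it is irreducible by Proposition~\ref{prop:irr}.
It is new, since every earlier output that includes $Z$ contains $x$.
When the algorithm halts, $\F$ generates every closed set by Lemma~\ref{lem:test}, and therefore contains every irreducible one.

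In the round that follows the first $i$ outputs, we compare $O(|X|(i+1)^{k+1})$ candidates with the implications of the base $\Sigma$ and with the $i$ members of $\F$, and we compute at most $|X|$ closures.
The algorithm thus reaches its next output, or halts, within time $(|X|+|\Sigma|)^{O(1)}(i+1)^{k+2}$.
\end{proof}

\section{Generating the critical base}\label{sec:crit}

We now assume that $\irr(\C)$ is given.
To each $Z\subseteq X$ we associate the closed set
\[
  K(Z):=\bigcap\{M\in\irr(\C) : Z\cap M\notin\C\}.
\]
The next proof exploits the fact that, for a critical generator $A$ of $x$, the set $\phi(A)-x$ is quasi-closed (see, e.g.,~\cite{Wil94}): it has a closed intersection with every closed set that does not include it.

\begin{lemma}\label{lem:formula}
Let $(X,\C)$ be a convex geometry with a $k$-bounded implicational base $\Sigma$, and let $A$ be a critical generator of an element $x$.
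Then $A=\ex(K(Z))$ for some $k$-candidate $Z$ of $\irr(\C)$.
\end{lemma}

\begin{proof}
Let $S:=\phi(A)-x$.
The sets $S+x$ and $S-a$, for $a\in A$, are closed, and hence generated by $\irr(\C)$.
Also $A\ne\emptyset$, because $\emptyset$ is closed.
So Lemma~\ref{lem:main} applies to $\F=\irr(\C)$, with any $y\in A$ if $\pdeg(\Sigma)\le k$, and with $y=x$ otherwise.
Let $Z$ be the resulting candidate.
We claim that for every closed set $M$,
\begin{equation}\label{eq:detect}
  Z\cap M\notin\C \iff A\subseteq M.
\end{equation}

If $A\subseteq M$, then $Z\cap M$ includes $A$ and avoids $x$, so it is not closed.
Conversely, suppose that $Z\cap M$ violates some $D\to B\in\Sigma$.
As $M$ is closed, $B\subseteq M$.
Thus $Z$ violates $D\to B$, hence so does $S$, and so does $S\cap M$ because $D\subseteq M$.
If some $a\in A$ were outside $M$, then $S\cap M=(S-a)\cap M$ would be closed.
Therefore $A\subseteq M$, which proves~\eqref{eq:detect}.

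By~\eqref{eq:detect} and Proposition~\ref{prop:irr}, $K(Z)=\phi(A)$.
It remains to see that $\ex(\phi(A))=A$.
No proper closed subset of $\phi(A)$ includes $A$, so $\ex(\phi(A))\subseteq A$ and $S$ is not closed.
For $a\in A$, Proposition~\ref{prop:chain} gives a closed set strictly between $\phi(A)\setminus\{a,x\}$ and $\phi(A)$.
This set is not $S$, so it is $\phi(A)-a$, and $a$ is extreme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For each $k$-candidate $Z$ of $\irr(\C)$, compute $A:=\ex(K(Z))$.
For each $x\in X$, check from the definition whether $A$ is a critical generator of $x$, and record $A\to x$ if it is.
By Lemma~\ref{lem:formula}, the set of recorded implications is exactly $\Sigma_\crit$.

Let $m:=|\irr(\C)|$.
A candidate requires $O(m+|X|^2)$ evaluations of $\phi=\phi_{\irr(\C)}$, each of which scans the input once.
The total time, including the removal of duplicates, is $|X|^{O(1)}(m+1)^{k+3}$.
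\end{proof}

\section{Discussion}\label{sec:discussion}

Both theorems cover more than the acyclic case.
For example, the intervals of the chain $1<2<3<4$ form a convex geometry with the $2$-bounded base $\{13\to2,\ 24\to3,\ 14\to23\}$.
It is not acyclic, since the non-closed sets $13$ and $24$ force the arcs $(3,2)$ and $(2,3)$ in any base.
The example also recalls that $\Sigma_\crit$ need not be an implicational base outside the acyclic class, as here $\Sigma_\crit=\{13\to2,\ 24\to3\}$.
For such geometries, Theorem~\ref{thm:crit} provides all critical generators, but not necessarily a base.

Theorem~\ref{thm:ics} does not extend to arbitrary closure systems unless $\mathsf{P}=\mathsf{NP}$.
Indeed, an output-polynomial algorithm for bases of bounded degree would give one for all bases~\cite[Theorem~8.3]{DOV25}, and this would imply $\mathsf{P}=\mathsf{NP}$~\cite[Corollary~7.4]{Bab26}.

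Our first algorithm can read $k$ off its input, while the second takes it as a constant.
In the acyclic setting of~\cite{DOV25}, the second does not need to be told $k$ either.

\begin{remark}
Let $(X,\C)$ be an acyclic convex geometry with a $k$-bounded base $\Sigma$.
By a theorem of Hammer and Kogan~\cite{HK95}, $\Sigma_\crit$ is an acyclic implicational base of $(X,\C)$.
It is also $k$-bounded, as noted in~\cite[Lemma~3.7]{DOV25}.
To see this, let $A\to x\in\Sigma_\crit$.
The set $S=\phi(A)-x$ violates some $D\to B\in\Sigma$.
Since $S+x$ and the sets $S-a$, $a\in A$, are closed, we have $x\in B$ and $A\subseteq D\subseteq\phi(A)$.
Thus $D$ determines $A=\ex(\phi(D))$, and neither degree of $\Sigma_\crit$ exceeds that of $\Sigma$.

Now run the algorithm of Theorem~\ref{thm:crit} with $j=0,1,2,\dots$ in place of $k$, and let $\Sigma_j\subseteq\Sigma_\crit$ be its result.
Stop as soon as $\Sigma_j$ is $j$-bounded and every $j$-candidate of $\irr(\C)$ that violates no member of $\Sigma_j$ lies in $\C$.
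This happens at $j=k$ at the latest.
At that point, Lemma~\ref{lem:test}, applied to the acyclic convex geometry defined by $\Sigma_j$ and to $\F=\irr(\C)$, shows that $\Sigma_j$ is a base of $(X,\C)$.
As this base is $j$-bounded, Lemma~\ref{lem:formula} gives $\Sigma_j=\Sigma_\crit$.
\end{remark}

As in~\cite{DOV25}, the delay of our enumeration grows with the number of outputs, and the exponent grows with $k$.
We have not addressed the two problems that those authors raise on this point, which now make sense for the larger class.

\begin{question}
Given a $k$-bounded implicational base of a convex geometry, can the irreducible closed sets be listed with polynomial delay for fixed $k$?
Can they be listed in total time $f(k)\cdot N^{O(1)}$, where $N$ is the combined size of the input and the output?
\end{question}

\end{document}
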